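# Lifting Sections of Cuspidally Prosolvable Galois Groups of Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saïdi gave a criterion, over base fields with finite first Galois cohomology, for a section of the cuspidally $i$-th step prosolvable Galois group of a hyperbolic curve to lift by one step. We determine the sections which satisfy it over a $p$-adic local field. They are exactly those arising from rational points, so a section which lifts by one step lifts to the absolute Galois group of the function field. For $i=1$ every section is of this kind. For each $i\ge2$ there are others, as soon as the curve has a rational point. We also extend the criterion to all finitely generated fields of characteristic zero, and show that it fails over general fields.

§0. Introduction
§1. Sections and their fixed points
§2. Sections which lift by one step over $p$-adic local fields
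§3. The levels at which non-geometric sections exist
§4. The lifting criterion over finitely generated fields
§5. Failure of the lifting criterion over general fields

## §0. Introduction

Throughout, $k$ is a field of characteristic zero, and $X$ is a proper, smooth, geometrically connected $k$-curve of genus at least $2$, with function field $K$. Fix a non-empty set $\Sigma$ of primes. Write $\Pi_X$ and $G_X$ for the geometrically pro-$\Sigma$ quotients of $\pi_1(X)$ and $\operatorname{Gal}(\overline K/K)$. Let $\mathcal I$ be the kernel of $G_X\to\Pi_X$, with closed derived series $\mathcal I=\mathcal I(0)\supseteq\mathcal I(1)\supseteq\cdots$. The *cuspidally $i$-th step prosolvable* quotients $G_X^{(i)}=G_X/\mathcal I(i)$ form a tower
$$G_X\to\cdots\to G_X^{(2)}\to G_X^{(1)}\to G_X^{(0)}=\Pi_X\to G_k .$$

Let $s_i:G_k\to G_X^{(i)}$ be a continuous section. A *neighbourhood* of $s_i$ is the proper smooth curve $X'\to X$ attached to an open subgroup containing $s_i(G_k)$. The section is *geometric* if its image lies in a decomposition group of a point of $X(k)$. The following problem was introduced in [Saïdi] and [Saïdi1], in order to compare the section conjecture with its birational version.

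**The cuspidalisation problem.** *When does $s_i$ lift to a section of $G_X^{(i+1)}$? When does it lift to a section of $G_X$?*

Consider the following condition on $s_i$.

**(D)** For every neighbourhood $X'$, the class of $\operatorname{Pic}^1_{X'}$ belongs to the maximal $\Sigma$-divisible subgroup of $H^1(G_k,\operatorname{Pic}^0_{X'})$.

For $i\ge1$, Saïdi proved that $s_i$ lifts to $G_X^{(i+1)}$ if and only if (D) holds ([Saïdi1], Theorem 1 and Theorem 2.3.8). He assumes the hypothesis **(H)** that $H^1(G_k,M)$ is finite for all finite $\Sigma$-primary modules $M$. His theorem does not say which sections satisfy (D), and it imposes a new condition at each of the infinitely many steps leading to $G_X$. Also, (H) excludes number fields.

Over $p$-adic local fields we solve the problem as follows (cf. Theorem 2.3.1).

**Theorem 1.** *Let $k$ be a finite extension of $\mathbb Q_p$, with $p\in\Sigma$, and let $i\ge1$. The following are equivalent.*

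1. *$s_i$ lifts to $G_X^{(i+1)}$, that is, $s_i$ satisfies* (D).
2. *$s_i$ lifts to $G_X$.*
3. *$s_i$ is geometric.*
4. *No prime in $\Sigma$ divides the index of any neighbourhood of $s_i$.*

Thus the first obstruction is the only one. In the setting of [Saïdi1], Theorem 1, where $\Sigma$ is the set of all primes, we also determine when this obstruction occurs (cf. Theorems 3.1.2 and 3.2.2).

**Theorem 2.** *Let $k$ be a finite extension of $\mathbb Q_p$, and let $\Sigma$ be the set of all primes.*

1. *Every section of $G_X^{(1)}$ is geometric. In particular it lifts to $G_X$, without any condition.*
2. *If $X(k)\ne\emptyset$, then for every $i\ge2$ some section of $G_X^{(i)}$ does not lift to $G_X^{(i+1)}$.*

We compare these statements with earlier work over $p$-adic fields. Sections of the absolute Galois group of $K$ are geometric by [Koenigsmann], and a $\mathbb Z/p$-metabelian form of this result is proved in [Pop]. Combined with a limit argument of Tamagawa, as in [Saïdi1], §4, Pop's theorem shows that a section of $G_X^{(i+1)}$ becomes geometric two levels lower. Theorem 1 loses only one level, and Theorem 2(2) shows that this is optimal.

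For the full group $\pi_1(X)$, Bresciani showed that a non-geometric section has a neighbourhood of index divisible by $p$ ([Bresciani], Theorem 1.5). The recent preprint [OpenAI] proves that all sections of $\pi_1(X)$ are geometric. These two results concern the level $i=0$, and their statements do not decide whether a given lift of a geometric section is geometric. By Theorem 2, the $p$-adic section conjecture extends to the level $i=1$ and no further.

Our remaining results concern the hypothesis (H) (cf. Theorems 4.2.1 and 5.3.1).

**Theorem 3.** *Let $k$ be finitely generated over $\mathbb Q$, and let $i\ge1$. Then $s_i$ lifts to $G_X^{(i+1)}$ if and only if it satisfies* (D).

**Theorem 4.** *Let $X$ be defined over a finitely generated extension $k_0$ of $\mathbb Q$, and let $i\ge1$. There are a countable extension $k/k_0$ and a section of $G_{X_k}^{(i)}$ which does not lift to $G_{X_k}^{(i+1)}$, although each of its neighbourhoods has a rational point. In particular,* (D) *is not sufficient over arbitrary fields.*

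The proof of Theorem 1 produces a fixed point for each Sylow subgroup of $G_k$, and then compares these points. The use of Brauer groups and Sylow subgroups follows [Pop] and [Pop-Stix]. The idea of making tame points converge goes back to [Mochizuki].

Two preprints are used, and the statements needed are recalled in 2.2 and 3.1. The case $i=1$, $\Sigma\neq\{p\}$ of Theorem 1 uses [Mochizuki-Tsujimura], and Theorem 2(1) uses [OpenAI]. Nothing else depends on them. Over number fields the analogue of Theorem 1 would contain the birational section conjecture, and we do not prove it.

**Notations.** For a prime $q$ we fix a $q$-Sylow subgroup $P_q\subseteq G_k$, with fixed field $M_q$. If $k$ is $p$-adic, $\pi$ denotes a uniformiser and $v$ the valuation of $\overline k$ with $v(\pi)=1$. The *index* of a curve is the greatest common divisor of the degrees of its closed points.

## §1. Sections and their fixed points

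### 1.1. The tower of function fields

Let $K_i\subset\overline K$ be the Galois extension of $K$ with group $G_X^{(i)}$. It contains $\overline k$, and $K_{i+1}$ is its maximal abelian pro-$\Sigma$ extension. By Kummer theory,
$$\mathcal I[i+1]:=\mathcal I(i)/\mathcal I(i+1)=\operatorname{Hom}(K_i^\times,\widehat{\mathbb Z}^\Sigma(1)).$$

Let $\widetilde X_i$ be the set of nontrivial valuation rings of $K_i$ containing $\overline k$. We call them points. Let $y\in\widetilde X_i$, with group of units $O_y^\times$. The stabiliser in $\mathcal I[i+1]$ of a point of $\widetilde X_{i+1}$ above $y$ is the annihilator of $O_y^\times$. Hence the fibre above $y$ is a torsor under an abelian pro-$\Sigma$ group
$$B_y\subseteq\operatorname{Hom}(O_y^\times,\widehat{\mathbb Z}^\Sigma(1)).\tag{1.1}$$
If $i\ge1$, the value group of $y$ is divisible by the primes in $\Sigma$. In that case $K_{i+1}/K_i$ is unramified and $B_y=\mathcal I[i+1]$.

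A section $s_i$ induces sections $s_j$ of $G_X^{(j)}$ for $j\le i$. We let $G_k$ act on $K_j$ and $\widetilde X_j$ through $s_j$, and we write $F_j\subset K_j$ for the fixed field. Then $K_j=F_j\otimes_k\overline k$, and
$$F_j=\bigcup k(X'),\qquad \widetilde X_j=\varprojlim X'(\overline k),$$
where $X'$ runs over the neighbourhoods of $s_j$. The section $s_j$ is geometric if and only if $G_k$ fixes a point of $\widetilde X_j$.

**Lemma 1.1.1.** *Let $1\le j\le i$, $q\in\Sigma$, and let $k'/k$ be finite. Every $f\in(F_{j-1}k')^\times$ can be written $f=ch^q$ with $c\in k'^\times$ and $h\in F_jk'$.*

*Proof.* The class of $f$ in $H^1(F_jk',\mu_q)$ dies in $K_j=F_j\overline k$, so it is inflated from $H^1(k',\mu_q)$. ∎

**Lemma 1.1.2.** *For $i\ge1$, a geometric section $s_i$ lifts to $G_X$.*

*Proof.* A decomposition group in $G_X$ of a point $x\in X(k)$ is an extension of $G_k$ by $\widehat{\mathbb Z}^\Sigma(1)$. It maps onto the corresponding decomposition group in $G_X^{(i)}$. This map is injective, because $K_1$ contains the $n$-th roots of a local parameter at $x$ for all $\Sigma$-integers $n$. ∎

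### 1.2. Indices and uniqueness of fixed points

In this subsection $k$ is a $p$-adic local field. The next lemma is a standard argument (compare [Esnault-Wittenberg]).

**Lemma 1.2.1.** *If $s_i$ lifts to $G_X^{(i+1)}$, then the index of each neighbourhood $X'$ of $s_i$ is prime to every $q\in\Sigma$.*

*Proof.* Consider the extension
$$1\to \operatorname{Gal}(\overline K/K_i)\to \operatorname{Gal}(\overline K/F_i)\to G_k\to1.$$
Its push-out to $\mathcal I[i+1]$ splits by assumption, and every homomorphism $\operatorname{Gal}(\overline K/K_i)\to\mu_q$ factors through $\mathcal I[i+1]$. So the transgression $H^1(K_i,\mu_q)^{G_k}\to H^2(k,\mu_q)$ vanishes, and $\operatorname{Br}(k)[q]$ injects into $\operatorname{Br}(F_i)$. The order of the kernel of $\operatorname{Br}(k)\to\operatorname{Br}(k(X'))$ is the index of $X'$ ([Lichtenbaum], Theorem 3). ∎

**Lemma 1.2.2.** *Let $1\le j\le i$ and $q\in\Sigma$.*

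1. *All points of $\widetilde X_j$ which are fixed by some $q$-Sylow subgroup of $G_k$ have the same image in $\widetilde X_{j-1}$. If there is such a point, this image is fixed by $G_k$.*
2. *$G_k$ fixes at most one point of $\widetilde X_j$.*

*Proof.* (1) Suppose two such points $y,y'$ have distinct images on a neighbourhood $X'$ of $s_{j-1}$. Choose a finite Galois extension $k'/k$ over which both images are rational. Choose $f\in k'(X')$ with $f(y)=1$ and with $f(y')$ a uniformiser $\pi'$ of $k'$. Write $f=ch^q$ as in Lemma 1.1.1.

The value $h(y)$ is fixed by a $q$-Sylow subgroup of $G_{k'}$. Thus $1/c$ is a $q$-th power in an extension of $k'$ of degree prime to $q$, hence in $k'$. The same holds for $\pi'/c$, which is absurd. The last assertion follows because the set of points in question is stable under $G_k$.

(2) By (1), two fixed points lie above the same $y\in\widetilde X_{j-1}$. They differ by an element $\gamma\in B_y^{G_k}$. Each $f\in O_y^\times$ is fixed by an open subgroup of $G_k$, and such a subgroup has no nonzero invariants in $\widehat{\mathbb Z}^\Sigma(1)$. So $\gamma(f)=0$, and $\gamma=0$ by (1.1). ∎

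## §2. Sections which lift by one step over $p$-adic local fields

In this section $k$ is a $p$-adic local field, $p\in\Sigma$, and $i\ge1$. A curve of index prime to $q$ has a closed point of degree prime to $q$, and therefore has an $M_q$-point.

### 2.1. The $p$-Sylow subgroup

**Lemma 2.1.1.** *Let $q$ be a prime, $t\in K$ a nonconstant function, and $a\in\mathbb P^1(\overline k)$. Suppose that $a$ lies in the $p$-adic closure of $t(X'(M_q))$ for every neighbourhood $X'$ of $s_i$. Then $P_q$ fixes a point of $\widetilde X_i$.*

*Proof.* Fix $X'$, and take $y_n\in X'(M_q)$ with $t(y_n)\to a$. The morphism $t:X'\to\mathbb P^1$ is finite. By continuity of roots, a subsequence of $(y_n)$ converges to a point of $t^{-1}(a)$. This point is fixed by $P_q$, which acts by isometries. So the sets of $P_q$-fixed points of $X'(\overline k)$ above $a$ are finite and non-empty, and their projective limit is non-empty. ∎

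**Lemma 2.1.2.** *Assume $v(p)\ge3$, and let $M/k$ be an algebraic extension with $v(M^\times)\subseteq\mathbb Z_{(p)}$. Let $n\ge1$, let $R\subset O_k$ be a set of representatives modulo $\pi^n$, and let $u\in O_M$. Suppose that each of the elements*
$$1+\pi^m(u-a),\qquad a\in R,\quad -n\le m\le2,$$
*has the form $cz^p$ with $c\in k$ and $z\in M$. Then $v(u-a)\ge n$ for some $a\in R$.*

*Proof.* Suppose not, and choose $a\in R$ with $r=v(u-a)$ maximal. Then $0\le r<n$, and $v(u-b)\le r$ for every $b\in k$. There are two integers $m$ with $1\le m+r<3$. For at least one of them, $\rho=m+r$ is not in $p\mathbb Z_{(p)}$. For this $m$ put $w=\pi^m(u-a)$. Then
$$v(w)=\rho,\qquad v(w-b)\le\rho\quad\text{for all }b\in k.\tag{2.1}$$

Write $1+w=cz^p$. As $v(c)\in\mathbb Z\cap p\mathbb Z_{(p)}=p\mathbb Z$, we may change $c$ by a $p$-th power in $k$ so that it is a principal unit. We may further arrange that $\delta=v(c-1)$ is either at least $3$ or prime to $p$. Indeed, the only other case is $\delta=p=2$, and then $c\equiv(1+b\pi)^2\bmod\pi^3$ for some $b\in O_k$.

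By (2.1),
$$v(z^p-1)=v\bigl(w-(c-1)\bigr)=\min(\rho,\delta).$$
This number is less than $3$ and is not in $p\mathbb Z_{(p)}$. But $z^p-1\equiv(z-1)^p\bmod p$ and $v(p)\ge3$, so it equals $p\,v(z-1)$. This is a contradiction. ∎

**Proposition 2.1.3.** *If every neighbourhood of $s_i$ has index prime to $p$, then $P_p$ fixes a point of $\widetilde X_i$.*

*Proof.* Choose a finite Galois extension $k'/k$ of absolute ramification index at least $3$, with uniformiser $\pi'$. The field $M=M_pk'$ has degree prime to $p$ over $k'$, so Lemma 2.1.2 applies to $M/k'$.

Fix a nonconstant $t\in K$ and $n\ge1$. Consider the finitely many functions $1+\pi'^m(t^{\pm1}-a)$, with $a$ and $m$ as in that lemma. By Lemma 1.1.1, there is a neighbourhood $X_n$ such that each of them is a constant times a $p$-th power in $k'(X_n)$. At any point of $X_n(M_p)$, one of $t,t^{-1}$ takes an integral value. Hence every point of $t(X_n(M_p))$ is within distance $|\pi'|^n$ of $\mathbb P^1(k')$, for the standard ultrametric on $\mathbb P^1$.

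For a neighbourhood $X'$, let $C(X',n)$ be the set of points of $\mathbb P^1(k')$ within distance $|\pi'|^n$ of some point of $t(X'(M_p))$. This set is closed. It is non-empty, since a neighbourhood dominating $X'$ and $X_n$ has an $M_p$-point. The sets $C(X',n)$ form a filtered family in the compact space $\mathbb P^1(k')$, so they have a common point. Apply Lemma 2.1.1. ∎

### 2.2. The other Sylow subgroups

Let $\ell\in\Sigma\setminus\{p\}$. In one case we need resolution of nonsingularities ([Mochizuki-Tsujimura], Theorem A), in the following form.

> Suppose $p\in\Sigma$ and $|\Sigma|\ge2$. Let $w$ be the valuation of $K$ attached to a component of the special fibre of a regular model of $X$. After a finite extension of $k$, there is a geometrically connected Galois étale cover $Y\to X$ of degree a $\Sigma$-integer, with stable reduction, such that $w$ is induced by a component of the special fibre of the stable model of $Y$.

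**Proposition 2.2.1.** *Let $j\in\{0,1\}$, and suppose that $s_j$ fixes a point of $\widetilde X_j$ above $x\in X(k)$. Let $t\in K^\times$ vanish at $x$, and let $r\in\mathbb Z$. Then there is a neighbourhood $X'$ of $s_j$ such that $v(t(y))>r$ for all $y\in X'(M_\ell)$.*

*Proof for $j=1$.* Take $\varepsilon\in k^\times$ with $v(\varepsilon)>r+1$, and put
$$f=\frac{\varepsilon+\pi t}{\varepsilon+t}.$$
Write $f=ch^\ell$ with $c\in k^\times$ and $h\in F_1$. Evaluating at the fixed point, where $f=1$, shows that $c\in k^{\times\ell}$. Thus $f$ is an $\ell$-th power on some neighbourhood $X'$. If $y\in X'(M_\ell)$ were a pole of $t$, or satisfied $v(t(y))\le r$, then $v(f(y))=1$. This is impossible, as $v(M_\ell^\times)\subseteq\mathbb Z_{(\ell)}$.

*Proof for $j=0$.* Start from a proper regular model of $X$, and repeatedly blow up the specialisation of $x$, at least twice. Let $\mathcal X$ be the resulting model. Let $E$ be the last exceptional curve, and $C$ the strict transform of the preceding one. No other component of the special fibre meets $E$.

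For $y\in X(\overline k)$, let $n(y)$ be the valuation at $y$ of a local equation of $E$. Then $n(x)=1$, and $n(y)=0$ unless $y$ specialises to $E$. After sufficiently many blow-ups, $n(y)\ne0$ implies $v(t(y))>r$.

Apply resolution of nonsingularities to $C$ and to $E$. After a further étale $\ell$-cover, all components of a stable reduction have positive genus ([Mochizuki1], Remark 1.1.5), and positive genus persists in covers. Taking a compositum and a Galois closure, we obtain a Galois étale $\Sigma$-cover $Y\to X_{\overline k}$ such that all extensions to $\overline k(Y)$ of the valuations of $C$ and $E$ have residue fields of positive genus.

Choose a finite extension $k'/k$ over which $Y$ is defined, has a rational point above $x$, and has a semistable model mapping to $\mathcal X$ (cf. [Liu]). Let $L$ be the maximal unramified extension of $k'$, and let $\mathcal Y$ be this model over $O_L$. Put $M=M_\ell L$. Its ramification index over $M_\ell$ is finite, so we can choose $m$ with
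$$1\notin\ell^m v(M^\times).\tag{2.2}$$

The pull-back of $\mathcal O(E)$ to $\mathcal Y$ has nonzero degree only on components dominating $C$ or $E$, and these have positive genus. Let $\mathcal Y'\to\mathcal Y$ be the maximal abelian étale cover of exponent $\ell^m$. The group $H^1(\mathcal Y,\mathbb Z/\ell^m)$ surjects onto the $H^1$ of the normalisation of each component. Hence a component of $\mathcal Y'$ above one of positive genus has degree divisible by $\ell^m$ over it. So the pull-back $\mathcal L$ of $\mathcal O(E)$ to $\mathcal Y'$ has degree divisible by $\ell^m$ on every component.

By proper base change, these degrees determine the class of $\mathcal L$ in $H^2(\mathcal Y',\mu_{\ell^m})$. Therefore $\mathcal L\simeq\mathcal N^{\otimes\ell^m}$ for a line bundle $\mathcal N$. The $\ell^m$-th roots of the canonical section of $\mathcal L$ form a $\mu_{\ell^m}$-torsor over the generic fibre $Y'$. Its fibre at $y\in Y'(M)$ is the set of $\ell^m$-th roots of an element of $M^\times$ of valuation $n(y)$.

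Since $O_L$ is strictly henselian, there is a point $x'\in Y'(L)$ above $x$. Twist the torsor by the inverse of its fibre at $x'$. The twisted torsor $Y''$ has an $L$-point above $x$. The neighbourhoods of $s_0$, extended to $L$, are cofinal among the geometrically pro-$\Sigma$ étale covers of $X_L$ with a marked $L$-point above $x$. So some neighbourhood $X'$ admits a map $X'_L\to Y''$ over $X_L$.

Every $y\in X'(M)$ then satisfies $n(y)\equiv n(x)=1$ modulo $\ell^m v(M^\times)$. By (2.2), $n(y)\ne0$. ∎

**Corollary 2.2.2.** *If $\Sigma\ne\{p\}$, then $G_k$ fixes at most one point of $\widetilde X_0$.*

*Proof.* Two distinct fixed points give distinct rational points of some neighbourhood of $s_0$. Apply Proposition 2.2.1 to that curve, with $r=0$ and a function taking the values $0$ and $1$ at these points. ∎

### 2.3. The lifting theorem

**Theorem 2.3.1.** *The four conditions of Theorem 1 are equivalent.*

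*Proof.* Lemma 1.1.2 gives (3)⇒(2), the implication (2)⇒(1) is clear, and Lemma 1.2.1 gives (1)⇒(4).

Assume (4). By Proposition 2.1.3, $P_p$ fixes a point of $\widetilde X_i$. By Lemma 1.2.2(1), its image $y\in\widetilde X_{i-1}$ is fixed by $G_k$. Let $x\in X(k)$ be the point below $y$, and choose $t\in K^\times$ vanishing at $x$.

Let $\ell\in\Sigma\setminus\{p\}$. Apply Proposition 2.2.1 with $j=1$ if $i\ge2$, and with $j=0$ if $i=1$. As all neighbourhoods of $s_i$ have $M_\ell$-points, $0$ lies in the closure of $t(X'(M_\ell))$ for each of them. By Lemma 2.1.1, $P_\ell$ fixes a point of $\widetilde X_i$. Its image in $\widetilde X_{i-1}$ is fixed by $G_k$, by Lemma 1.2.2(1). This image equals $y$, by Lemma 1.2.2(2) if $i\ge2$ and by Corollary 2.2.2 if $i=1$.

Thus the fibre $T$ of $\widetilde X_i$ above $y$ is a $B_y$-torsor with a $P_q$-fixed point for every $q\in\Sigma$. Let $B'\subseteq B_y$ be an open $G_k$-stable subgroup. The class of $T/B'$ in the $\Sigma$-primary group $H^1(G_k,B_y/B')$ vanishes on all these Sylow subgroups, so it is zero. The finite sets $(T/B')^{G_k}$ are therefore non-empty, and so is their projective limit $T^{G_k}$. This proves (3). ∎

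**Remark 2.3.2.** The assumption $p\in\Sigma$ cannot be dropped. Let $X$ have good reduction $C$ over the residue field $\mathbb F$, with $C(\mathbb F)=\emptyset$. Suppose $p\notin\Sigma$. The geometric inertia group at the generic point of $C$ is pro-$p$, so the decomposition group there maps to $G_X$ through $G_{\mathbb F(C)}\times_{G_{\mathbb F}}G_k$. This group splits over $G_k$, since $G_{\mathbb F}$ is free. So $G_X$ has a section, although $X(k)=\emptyset$.

## §3. The levels at which non-geometric sections exist

In this section $k$ is a $p$-adic local field.

### 3.1. The case $i=1$

Let $\Sigma$ be the set of all primes. We use the two local theorems stated in the introduction of [OpenAI].

> **(O1)** Every section of $\pi_1(X)\to G_k$ is geometric.
>
> **(O2)** For every real-valued absolute value on $\overline K$ extending the $p$-adic absolute value of $k$, the subfield $K_0$ is dense in $\overline K$.

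The statement (O2) describes one decomposition group at a time. We need to compare the decomposition groups of two closed points.

**Proposition 3.1.1.** *If $s_0$ fixes $x\in\widetilde X_0$, then $G_k$ acts freely on $\widetilde X_0\setminus\{x\}$.*

*Proof.* Suppose not. As $G_k$ is torsion-free, a subgroup $\Gamma\simeq\mathbb Z_q$ fixes a point $y\ne x$, for some prime $q$. Put $N=\overline k^{\,\Gamma}$ and $F=K_0^\Gamma$. Then $F$ is the union of the function fields of a projective system of geometrically connected étale covers $Y\to X_N$. The points $x,y$ give $N$-points on each $Y$.

Both points induce the section $s_0|_\Gamma$ of $\pi_1(Y)$. So every $\mu_q$-torsor over $Y$ has isomorphic fibres at $x$ and $y$. We shall construct a torsor for which this fails.

*Step 1: a function separating $x$ and $y$.* The field $N$ contains $\mu_q$, and $N^\times/N^{\times q}$ has order $q$. Let $N'/N$ be the extension of degree $q$. Since $\operatorname{Br}(N)=0$, the norm $N'^\times\to N^\times$ is onto. Choose $b\in N'$ whose norm $d$ is not a $q$-th power, so that $N'=N(d^{1/q})$.

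Choose $\beta\in N'$ with $\beta,\beta b\notin N$, and $t\in F$ with $t(x)=0$ and $t(y)=1$. Put
$$f=\operatorname{Norm}_{N'(t)/N(t)}\left(\frac{1+(\beta b-1)t}{1+(\beta-1)t}\right).$$
Then $f(x)=1$ and $f(y)=d$. The residue field of every zero or pole of $f$ contains $N'$. From now on we consider only covers $Y$ with $t\in N(Y)$.

*Step 2: the local classes of $f$.* Let $Y^{\rm an}$ be the Berkovich curve of $Y$ over the completion $\widehat N$, with completed residue fields $\mathcal H(z)$. For an invertible function, being a $q$-th power in $\mathcal H(z)$ is an open condition on $z$. So
$$Z_Y=\{z\in Y^{\rm an}: d\notin\mathcal H(z)^{\times q}\}$$
is compact. It contains no zero or pole of $f$. The subsets
$$Z_Y(\nu)=\{z\in Z_Y: f(z)\in d^\nu\,\mathcal H(z)^{\times q}\},\qquad\nu\in\mathbb Z/q,$$
are disjoint and open in $Z_Y$. We claim that they cover $Z_Y$ for some $Y$.

Otherwise the complements of their unions form a projective system of non-empty compact sets. Take a point $(z_Y)$ of the limit. If it lies above a closed point of $X$, then $\mathcal H(z_Y)$ is a finite extension of $\widehat N$ not containing $N'$. It then equals $\widehat N$. This is a contradiction, as $d$ generates $\widehat N^\times/\widehat N^{\times q}$.

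So $(z_Y)$ defines an absolute value on $F$. Extend it to $\overline K$, and let $D\subseteq\operatorname{Gal}(\overline K/F)$ be the decomposition group. Its fixed field $F^h$ lies in the completion $\widehat F$. By approximation and Hensel's lemma, an element of $F^\times$ which is a $q$-th power in $\widehat F$ is a $q$-th power in some $\mathcal H(z_Y)$. In particular $d$ is not a $q$-th power in $F^h$.

By (O2), an element of $D$ which fixes $K_0$ is trivial. So $D$ injects into $\operatorname{Gal}(K_0/F)=\Gamma$. It maps onto $\Gamma$, because $N'\not\subset F^h$. Hence $d$ generates $H^1(F^h,\mu_q)$, and $fd^{-\nu}$ is a $q$-th power in $F^h$ for some $\nu$. Then $z_Y\in Z_Y(\nu)$ for some $Y$. This contradiction proves the claim.

*Step 3: gluing.* Fix $Y$ as in the claim. Each $Z_Y(\nu)$ is now closed, with $x\in Z_Y(0)$ and $y\in Z_Y(1)$. Let $\epsilon$ be the map from the étale site of $Y^{\rm an}$ to its underlying topological space $|Y^{\rm an}|$. The stalk of $R^1\epsilon_*\mu_q$ at $z$ is $H^1(\mathcal H(z),\mu_q)$, and $|Y^{\rm an}|$ has cohomological dimension at most $1$ ([Berkovich], §§4.2 and 1.2). By the Leray spectral sequence, the map
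$$H^1(Y^{\rm an},\mu_q)\to H^0(|Y^{\rm an}|,R^1\epsilon_*\mu_q)$$
is surjective.

On the open set $Y^{\rm an}\setminus\bigcup_{\nu'\ne\nu}Z_Y(\nu')$, take the section of $R^1\epsilon_*\mu_q$ given by $d^\nu$. Two of these open sets meet only outside $Z_Y$, where the class of $d$ is locally trivial. So the sections glue, and they come from a $\mu_q$-torsor on $Y^{\rm an}$.

By GAGA and the equality $G_{\widehat N}=G_N$, this torsor comes from one on $Y$. Its fibres at $x$ and $y$ have the distinct classes $1$ and $d$, which is the required contradiction. ∎

**Theorem 3.1.2.** *Every section $s_1$ of $G_X^{(1)}$ is geometric.*

*Proof.* By (O1), $s_0$ fixes a point $x\in\widetilde X_0$. The fibre of $\widetilde X_1$ above $x$ is a $B_x$-torsor, so it suffices to show that $H^1(G_k,B_x)=0$. The valuation $x$ is discrete, and hence $B_x=\operatorname{Hom}(O_x^\times,\widehat{\mathbb Z}(1))$.

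Let $Y$ run over the neighbourhoods of $s_0$, and let $x_Y\in Y(k)$ be the image of $x$. There is an exact sequence
$$1\to\overline k^\times\to O_x^\times\to\varinjlim_Y\operatorname{Div}(Y_{\overline k}\setminus\{x_Y\})\to\varinjlim_Y\operatorname{Pic}(Y_{\overline k})\to0.$$
The last group is uniquely divisible: étale covers kill torsion line bundles and make degrees divisible by any given integer. Thus the two middle terms agree modulo every integer. Shapiro's lemma and Kummer theory give
$$H^1(G_k,B_x)=\varprojlim_Y\ \prod_{P\ne x_Y}\widehat{k(P)^\times}.\tag{3.1}$$
Here $P$ runs over the closed points of $Y$, the hat denotes profinite completion, and the transition maps are norms.

Fix $(Y,P)$, a geometric point $\overline P$ above $P$, and a finite abelian extension $k'/k(P)$. By Proposition 3.1.1, no element of the compact set $G_{k(P)}\setminus G_{k'}$ fixes a point of $\widetilde X_0$ above $\overline P$. By compactness, the same holds on some neighbourhood $Y'\to Y$. So the residue fields of all points of $Y'$ above $P$ contain $k'$.

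The $(Y,P)$-component of an element of (3.1) is therefore a norm from every finite abelian extension of $k(P)$. By local class field theory it is trivial. ∎

### 3.2. The case $i\ge2$

Assume $|\Sigma|\ge2$ and $X(k)\ne\emptyset$. Fix a geometric section $s_i$, and let $y_j\in\widetilde X_j$, for $j\le i$, be the images of its fixed point.

**Lemma 3.2.1.** *For $\ell\in\Sigma$ and $0\le j\le i$, there is an $f\in F_j$ which is a unit at $y_j$ and is not an $\ell$-th power in $K_j$.*

*Proof.* We use induction on $j$. For $a<j$ the induction hypothesis gives $K_{a+1}\ne K_a$, so we can choose $h_a\in\mathcal I(a)\setminus\mathcal I(a+1)$. Take a neighbourhood $X'$ of $s_j$ which is geometrically Galois over $X$, with group $Q$. Choose it so that, for each $a<j$, the image of $h_a$ lies outside the image $Q_{a+1}$ of $\mathcal I(a+1)$.

The set $X'(k)$ is non-empty, hence infinite. Choose $P\in X'(k)$ unramified over $X$ and distinct from the image of $y_j$. Choose $f\in k(X')$ with a simple zero at $P$, invertible at $y_j$ and at the other points of the orbit $QP$.

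The $\ell$-th roots of the $Q$-conjugates of $f$ generate an extension of $\overline k(X')$. Its Galois group is the free $\mathbb F_\ell[Q]$-module on the image of an inertia generator $\iota\in\mathcal I$ at $P$. The iterated commutator $[h_{j-1},[\dots,[h_0,\iota]\dots]]$ belongs to $\mathcal I(j)$, and its image is
$$(h_{j-1}-1)\cdots(h_0-1)\iota.$$
This is nonzero. Indeed, if $0\ne u\in\mathbb F_\ell[Q_{a+1}]$, then $uh_a$ and $u$ are supported on different cosets, so $u(h_a-1)\ne0$.

Thus some conjugate of $f$ is not an $\ell$-th power in $K_j$. As $K_j/K$ is Galois, neither is $f$. ∎

**Theorem 3.2.2.** *For every $i\ge2$ there is a non-geometric section of $G_X^{(i)}$. If $p\in\Sigma$, it does not lift to $G_X^{(i+1)}$.*

*Proof.* Choose primes $q>\ell$ in $\Sigma$, so that $P_q$ acts trivially on $\mu_\ell$. Lemma 3.2.1, with $j=i-2$, gives an equivariant surjection from the pro-$\ell$ part of $B_{y_{i-2}}$ onto $\mu_\ell$. Taking $P_q$-invariants is exact on pro-$\ell$ modules, so $B_{y_{i-2}}^{P_q}\ne0$. Translating $y_{i-1}$ by a nonzero invariant gives a point $y'\ne y_{i-1}$ of $\widetilde X_{i-1}$ which is fixed by $P_q$.

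Since $i\ge2$, the fibre of $\widetilde X_i$ above $y'$ is a torsor under $\mathcal I[i]$. Let $A$ be the pro-$q$ part of $\mathcal I[i]$, and let $c\in H^1(P_q,A)$ be the $q$-part of the class of this torsor.

For a finite $q$-primary module, the restriction from $G_k$ to $P_q$ has a functorial retraction. It is given by $[G_k:H]^{-1}\operatorname{cor}$ on the open subgroups $H\supseteq P_q$. Passing to the limit over the finite quotients of $A$, we obtain from $c$ a class $c'\in H^1(G_k,A)$.

We claim that $c'\ne0$. Choose $f\in F_{i-1}$ with $f(y_{i-1})=1$ and $f(y')=\pi$. By Lemma 1.1.1 and evaluation at $y_i$, we have $f=h^q$ with $h\in F_i$. The function $h$ maps the fibre above $y'$ equivariantly to the set of $q$-th roots of $\pi$. So the Kummer character $A\to\mu_q$ of $f$ sends $c$, up to sign, to the restriction of $(\pi)\in H^1(G_k,\mu_q)$. It therefore sends $c'$ to $\pm(\pi)\ne0$.

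Twist $s_i$ by a cocycle representing $c'$. The new section still induces $s_{i-1}$, whose only fixed point is $y_{i-1}$ by Lemma 1.2.2(2). It has no fixed point above $y_{i-1}$, because $c'\neq0$. So it is not geometric. The last assertion follows from Theorem 2.3.1. ∎

## §4. The lifting criterion over finitely generated fields

### 4.1. A weaker finiteness condition

**Definition 4.1.1.** The field $k$ satisfies **(C)** if, for every abelian variety $A/k$ and every $\ell\in\Sigma$, the $\mathbb Z_\ell$-module $Z^1(G_k,T_\ell A)$ of continuous cocycles is finitely generated.

The weight argument in the next lemma is well known over number fields (cf. [Jannsen]).

**Lemma 4.1.2.** *Fields satisfying* (H), *and fields finitely generated over $\mathbb Q$, satisfy* (C).

*Proof.* Put $T=T_\ell A$. Suppose a profinite group $G$ acts on $T$ with all $H^1(G,T/\ell^n)$ finite. Then $Z^1(G,T)=\varprojlim Z^1(G,T/\ell^n)$ is a pro-$\ell$ group, and its reduction modulo $\ell$ embeds in the finite group $Z^1(G,T/\ell)$. So it is finitely generated. This settles the case of (H).

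Let $k$ be finitely generated. Extend $A$ to an abelian scheme over a regular integral scheme $S$ of finite type over $\mathbb Z[1/\ell]$, with function field $k$. Let $\kappa$ be the residue field of a point of codimension one of $S$. The inertia group there acts trivially on $T$. A cocycle $G_k\to T$ therefore restricts on it to a $G_\kappa$-equivariant homomorphism $\mathbb Z_\ell(1)\to T$. This is zero, because the two modules are pure of weights $-2$ and $-1$.

By purity of the branch locus, $Z^1(G_k,T)=Z^1(\pi_1(S),T)$. Finally, $H^1(\pi_1(S),T/\ell^n)$ is finite. After a finite étale cover this reduces to coefficients $\mu_\ell$, where it follows from the finite generation of the unit group and the Picard group. ∎

### 4.2. The criterion

By Lemma 4.1.2, the following statement contains both Theorem 3 and [Saïdi1], Theorem 1.

**Theorem 4.2.1.** *Suppose that $k$ satisfies* (C) *and $i\ge1$. Then $s_i$ lifts to $G_X^{(i+1)}$ if and only if it satisfies* (D).

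*Proof.* Lifts of $s_i$ are splittings of $\mathcal E=\operatorname{Gal}(K_{i+1}/F_i)\to G_k$. For a neighbourhood $X'$ with jacobian $J'$, let $\mathcal E(X')$ be the geometrically abelian pro-$\Sigma$ fundamental group of $X'$. Since $K_{i+1}/K_i$ is unramified, $\mathcal E=\varprojlim\mathcal E(X')$, as in [Saïdi1], Proposition 1.1.5 and Lemma 2.3.2.

Let $S(X')$ be the set of splittings of $\mathcal E(X')\to G_k$. It is non-empty exactly when the class of $\operatorname{Pic}^1_{X'}$ lies in the maximal $\Sigma$-divisible subgroup of $H^1(G_k,J')$ ([Harari-Szamuely], Theorem 1.2; [Saïdi1], Lemma 2.3.5). So (D) is necessary.

Conversely, if (D) holds, then $S(X')$ is a torsor under $\prod_{\ell\in\Sigma}Z^1(G_k,T_\ell J')$. By (C) this group is compact. The transition maps between the $S(X')$ are compatible with $\mathbb Z_\ell$-linear maps on the factors, so they are continuous. Hence $\varprojlim S(X')$ is non-empty, and any of its elements splits $\mathcal E$. ∎

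## §5. Failure of the lifting criterion over general fields

Let $k_0$ be finitely generated over $\mathbb Q$, let $X$ be defined over $k_0$, and let $i\ge1$.

### 5.1. The field and the section

Say that a connected finite cover of $X$ over an algebraically closed field has *level $\le i$* if the group of its Galois closure is a $\Sigma$-group in which the inertia groups generate a subgroup of derived length at most $i$. These are the covers whose function fields embed in the corresponding field $K_i$. The notion is invariant under extension of algebraically closed fields.

Starting with $X_0=X$, we construct finitely generated fields $k_m$ and proper, smooth, geometrically connected curves $X_m/k_m$ with the following properties.

* **(a)** $k_{m+1}=k_m(X_m)$. We write $\xi_m\in X_m(k_{m+1})$ for the tautological point.
* **(b)** $X_{m+1}$ is a finite cover of $X_m\otimes k_{m+1}$. It has geometrically level $\le i$ over $X$, and it has a rational point $x_{m+1}$ above $\xi_m$.
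* **(c)** For each $m$, every cover of $X_{\overline k_m}$ of level $\le i$ is geometrically dominated by some $X_n$.

To obtain $X_{m+1}$, split a decomposition group of $\xi_m$. This gives a geometric section of $G^{(i)}_{X\otimes k_{m+1}}$ having $X_m\otimes k_{m+1}$ as a neighbourhood. Every smaller neighbourhood satisfies (b), and one can be chosen to dominate geometrically any prescribed cover of level $\le i$ over $\overline k_{m+1}$. There are only countably many covers over each $\overline k_m$, so a diagonal enumeration achieves (c).

Put $k=\bigcup k_m$, so that $G_k=\varprojlim G_{k_m}$. Let $F$ be the union of the function fields of the curves $X_m\otimes k$. It is regular over $k$. By (b) and (c), $F\otimes_k\overline k$ is the field $K_i$ attached to $X_k$. Thus $\operatorname{Gal}(K_i/F)$ is the image of a section
$$s_i:G_k\to G^{(i)}_{X_k}.$$
Each neighbourhood of $s_i$ is dominated by some $X_m\otimes k$, and so has a $k$-point.

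### 5.2. A nilpotent quotient

Fix $\ell\in\Sigma$ and a nonconstant $t\in k_0(X)$. Put $V=\mathbb P^1_{k_0}\setminus\{0,1,\infty\}$. The geometric pro-$\ell$ fundamental group $\Phi$ of $V$ is free of rank two. Let $(\Phi_n)_{n\ge1}$ be its lower central series.

The image of $\mathcal I$ in $\Phi$ under $t$ is a nontrivial closed normal subgroup of an open subgroup, so it is not solvable. It does not depend on the algebraically closed base field. Let $n\ge2$ be the largest integer such that the image of $\mathcal I(i)$ lies in $\Phi_n$. Put
$$N=\Phi/\Phi_{n+1},\qquad Z=\Phi_n/\Phi_{n+1}.$$
Then $Z$ is central in $N$, and as a Galois module it is a direct sum of copies of $\mathbb Z_\ell(n)$. The image $Z_0\subseteq Z$ of $\mathcal I(i)$ is nontrivial, and the image of $\mathcal I(i+1)$ in $N$ is trivial.

Let $\mathcal G$ be the quotient of $\pi_1(V)$ which is an extension of $G_{k_0}$ by $N$. The function $t$ induces compatible homomorphisms
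$$G_{X_k}^{(i+1)}\to\mathcal G,\qquad G_{X_k}^{(i)}\to\mathcal G/Z.$$

**Lemma 5.2.1.** *Every continuous cocycle $G_{k_{m+1}}\to Z$ vanishes on $H_m=\operatorname{Ker}(G_{k_{m+1}}\to G_{k_m})$.*

*Proof.* The group $H_m$ is the absolute Galois group of $\overline k_m(X_m)$, and it acts trivially on $Z$. So the cocycle restricts to an equivariant homomorphism $H_m\to Z$. This kills the inertia groups, because $n\ge2$ and the cyclotomic character has infinite image on every open subgroup of $G_{k_m}$. It therefore factors through the Tate module of the jacobian of $X_m$. That module has weight $-1$, whereas $Z$ has weight $-2n$. ∎

### 5.3. The obstruction

**Theorem 5.3.1.** *The section $s_i$ of 5.1 does not lift to $G_{X_k}^{(i+1)}$.*

*Proof.* Let $\sigma:G_k\to\mathcal G/Z$ be induced by $s_i$. For $m\ge1$, the point $t(x_m)\in V(k_m)$ gives a homomorphism $\sigma_m:G_{k_m}\to\mathcal G$, well defined up to conjugation by $N$. Write $\overline\sigma_m$ for its reduction modulo $Z$.

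The map $\sigma_{m+1}$ is induced by the inclusion $k_0(t)\subset k_m(X_m)$. Since $X_m$ has level $\le i$, it follows that
$$\sigma_{m+1}(H_m)\supseteq Z_0.\tag{5.1}$$

For $m\ge1$, choose a section $\iota_m:G_{k_m}\to G_{k_{m+1}}$ with values in a decomposition group of $x_m\in X_m(k_m)$. Then $\sigma_{m+1}\iota_m$ is conjugate to $\sigma_m$. Composing $\iota_m,\iota_{m+1},\dots$ gives a section $j_m:G_{k_m}\to G_k$ of the projection.

We claim that $\sigma j_m$ is conjugate to $\overline\sigma_m$. Let $N'\subseteq N/Z$ be an open characteristic subgroup, and let $U_r\subset X_r\otimes k$ be the inverse image of $V$. By (c), for large $r$ the geometric fundamental group of $U_r$ maps into $N'$. The homomorphism $\pi_1(U_r)\to(\mathcal G/Z)/N'$ then factors through $G_k$.

The curve $X_r\otimes k$ is a neighbourhood of $s_i$, and $x_r\in U_r(k)$. So the resulting homomorphism on $G_k$ is, up to conjugation, the reduction modulo $N'$ both of $\sigma$ and of the inflation of $\overline\sigma_r$. Composing with $j_m$ shows that $\sigma j_m$ and $\overline\sigma_m$ are conjugate modulo $N'$. The claim follows by compactness of $N/Z$.

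Now suppose that $s_i$ lifts. Then $\sigma$ lifts to a continuous homomorphism $\tau:G_k\to\mathcal G$. By the claim, $\tau j_{m+1}$ differs from a conjugate of $\sigma_{m+1}$ by a cocycle with values in $Z$. By Lemma 5.2.1 they agree on $H_m$. As $Z_0$ is central in $N$, (5.1) gives
$$\tau\bigl(\operatorname{Ker}(G_k\to G_{k_m})\bigr)\supseteq\tau j_{m+1}(H_m)\supseteq Z_0\qquad\text{for all }m.$$
These kernels form a decreasing sequence of closed subgroups with trivial intersection. Since $Z_0\ne1$, this contradicts the continuity of $\tau$. ∎
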